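# Lyapunov spectrum collapse in short-range networks: a sharp entropy exponent, uniform in system size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations indicate that weakly coupled nonlinear lattices approach integrability through a collapse of the Lyapunov spectrum, in which almost all exponents become negligible next to the largest one. We prove a bound that quantifies this collapse for classical unitary circuits. At coupling θ, the sum of the positive exponents per site is at most $C_\eta\theta^{3/2-\eta}$ for every $\eta>0$. The bound concerns the deterministic dynamics at infinite time and is uniform in the system size. It holds in any dimension and for any on-site potential. At most a fraction $O(\theta^{1-\eta})$ of the exponents can therefore reach the resonant scale $\theta^{1/2}$. The proof shows that isolated resonances of any order contribute negligibly. A circuit of resonant triples shows that the exponent 3/2 is optimal in the class considered.

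---

A macroscopic system thermalizes ever more slowly as it is tuned toward an integrable limit. KAM theory does not describe this regime, because its range of validity shrinks with the number of degrees of freedom [1]. At any fixed perturbation a large lattice contains a finite density of resonances. How many directions in phase space do they destabilize? How much entropy do they produce? Can the answers be controlled at sizes and times that no simulation reaches?

Malishava and Flach [2,3] approached these questions by computing the full Lyapunov spectrum of a nonlinear unitary circuit. Weak nonlinearity gives a long-range network (LRN) of actions, whose spectrum scales with the largest exponent $\Lambda_{\max}$. Weak coupling θ gives a short-range network (SRN). There the data follow $\Lambda_{\max}e^{-\rho/\beta}$, where ρ is the index divided by the system size, and β decreases toward zero with θ. Similar behavior was later found in Josephson networks in up to three dimensions [4] and in disordered and quasiperiodic circuits [5]. This evidence comes from lattices of a few hundred sites.

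The physical origin of weak chaos was identified by Basko [6] and by Mulansky, Ahnert, Pikovsky and Shepelyansky [7]. A resonant pair of oscillators is integrable, and chaos comes from resonant triples. Their arguments are perturbative and numerical. Rigorous work has addressed other quantities. Biasco and Chierchia [8] showed, for generic analytic natural Hamiltonians, that the set free of invariant tori has measure of the order of the perturbation, up to logarithms. Their number of degrees of freedom is fixed. De Roeck and Huveneers [9] treated arbitrarily long chains, but bounded energy transport rather than instability. We know of no published bound, uniform in system size, that captures the SRN collapse.

In this Letter we prove such a bound. We use a normal form with smooth resonance cutoffs, as in Ref. [9]. From it we build commuting local integrals that also cover isolated resonances, and we turn these into a metric on deviation vectors. In this metric only rare multiple resonances, and equally rare degenerate sites, produce appreciable stretching.

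*Model –* The $N$ sites form a box or torus in $\mathbb Z^d$ and carry amplitudes $\psi_n=\sqrt{I_n}e^{i\varphi_n}$. A Hamiltonian $H$ generates $\dot\psi_n=i\,\partial H/\partial\bar\psi_n$. One time step $F$ consists of a fixed number of layers of gates, followed by

$$G:\ \psi_n\mapsto e^{i(\epsilon_n+gI_n)}\psi_n .\tag{1}$$

The nonlinearity $g>0$ is fixed, and the phases $\epsilon_n\in[0,2\pi]$ are arbitrary.

The gates of a layer act on disjoint connected sets $S$ of bounded size. Each is generated during $0\le t\le1$ by a Hamiltonian $\theta W_S(\psi_S,t)$. We assume that $W_S$ is smooth and invariant under a common phase rotation. It and each of its derivatives are bounded by polynomials in $|\psi_S|$, uniformly over the gates.

The circuit of Ref. [2] has $d=1$, $\epsilon_n=0$ and two layers with $W=2\,\mathrm{Im}(\bar\psi_n\psi_{n+1})$. Random and quasiperiodic potentials are included through $\epsilon_n$.

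Every layer conserves volume and the total norm $\sum I_n$. Averages $\langle\cdot\rangle$ refer to either of two invariant ensembles. One is the Gaussian measure $\propto e^{-\sum I_n}$. The other is the uniform measure on $\sum I_n=N$, used in Ref. [3]. Ergodicity is not assumed.

*SRN integrable limit –* Let $\Lambda_1\ge\dots\ge\Lambda_N\ge0$ be the upper half of the Lyapunov spectrum. For a matrix $M$ with singular values $\sigma_i$, put $\mathcal L(M)=\sum_i\max(\ln\sigma_i,0)$. The Kolmogorov–Sinai entropy per site is

$$h=\frac1N\Big\langle\sum_{i=1}^N\Lambda_i\Big\rangle=\frac1N\Big\langle\lim_{t\to\infty}\frac{\mathcal L(DF^t)}{t}\Big\rangle .\tag{2}$$

**Theorem 1.** For every $\eta>0$ there are $C,\theta_0,N_0$ such that, for all $0<\theta<\theta_0$, $N\ge N_0$ and integers $t\ge0$,

$$\frac{\langle\mathcal L(DF^t)\rangle}{N}\le C\theta^{-\eta}\big(1+\theta^{3/2}t\big),\qquad\text{and hence}\qquad h\le C\theta^{3/2-\eta}.\tag{3}$$

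The constants depend on η, $g$, $d$ and the bounds on the gates and layers. They do not depend on $N$ or on the $\epsilon_n$. In the Gaussian ensemble $N_0=1$.

**Theorem 2.** There is a one-dimensional circuit in this class with the following property in the Gaussian ensemble. For small θ and all $N$ divisible by three, the mean number of exponents above $c\theta^{1/2}$ is at least $c\theta N$, with $c>0$ fixed. In particular $h\ge c^2\theta^{3/2}$.

*Lyapunov spectrum –* Because the exponents are ordered, Eq. (3) gives, for $0<\rho\le1$ and $\lambda>0$,

$$\langle\Lambda_{\lceil\rho N\rceil}\rangle\le\frac{C\theta^{3/2-\eta}}{\rho},\qquad \frac{\langle\#\{i:\Lambda_i\ge\lambda\}\rangle}{N}\le\frac{C\theta^{3/2-\eta}}{\lambda}.\tag{4}$$

A resonant pair has a hyperbolic orbit with growth rate of order $\theta^{1/2}$, and such pairs have density of order $\theta^{1/2}$. Counting them would suggest $h\sim\theta$, which Theorem 1 excludes. Exponents of order $\theta^{1/2}$ have density at most $C\theta^{1-\eta}$. In a chain, the length per such exponent thus diverges at least as $\theta^{-1+\eta}$.

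These statements are unconditional. To express them through the rescaled quantities of Ref. [2] one needs a lower bound $\Lambda_{\max}\ge c\theta^{\mu}$, which we take from simulations. Reported values are $\mu\approx1/2$ for the circuit [10] and $2/3$ for Josephson networks [4]. For any $\mu<3/2$, the rescaled spectrum then vanishes at every $\rho>0$, and

$$k_{\rm KS}=h/\Lambda_{\max}\le C\theta^{3/2-\mu-\eta}.\tag{5}$$

An exponential spectrum has $k_{\rm KS}=\beta(1-e^{-1/\beta})$. With $\mu=1/2$, its decay scale must therefore satisfy $\beta\le C\theta^{1-\eta}$.

*Mechanism –* Complete proofs are in the Supplemental Material. We choose a resonance width δ slightly larger than $\theta^{1/2}$ and remove nonresonant terms to high order. A nonresonant site then conserves its action. An isolated resonance on $s$ sites conserves $s-1$ combinations of actions and a local energy. This gives one commuting integral per site, except on a set of density about $\delta^2$.

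We update the list of integrals every $1/\delta$ steps. Over such an interval the Jacobian is only polynomially large in $1/\theta$. Each missing or replaced integral therefore adds only $O(\ln(1/\theta))$ to $\mathcal L$, and the entropy rate is at most about $\delta^3$. The argument never has to follow the migration of chaotic spots.

*To conclude,* the entropy density of these short-range networks is at most $\theta^{3/2-o(1)}$ at all large system sizes and in every dimension, and no larger exponent holds throughout the class. We do not prove a lower bound for the particular circuit of Ref. [2], nor the exponential shape of its spectrum. The threshold $\theta_0$ is not explicit and may lie below the simulated range. The LRN limit, where the integrals are extended, needs a different argument.

---

# Supplemental Material

Fix $\alpha=\eta/4$, which we may assume is at most $1/10$, and set

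$$\delta=\theta^{1/2-\alpha},\qquad L=\lfloor1/\delta\rfloor,\qquad \ell=\ln^2\theta,\qquad\kappa=\theta^{-\alpha'}.$$

We write $A\lesssim B$ for $|A|\le C\kappa^{C'}B$. Here $C'$ depends only on α and the model constants, while $C$ may also depend on $\alpha'$. Powers of $\ell$ are $\lesssim1$. Only finitely many such estimates are used. We choose $\alpha'>0$ last, so that every $\kappa^{C'}\le\theta^{-\alpha/2}$, and then take θ small.

The symbol $\|\cdot\|$ is the Euclidean operator norm, and Ω is the standard symplectic matrix. The cutoff ζ is smooth, equals 1 on $[0,1]$ and vanishes on $[2,\infty)$. Since $\mathcal L(M)=\max_j\ln\|\wedge^jM\|$, we have $\mathcal L(MM')\le\mathcal L(M)+\mathcal L(M')$.

Besides invariance, we use one property of the ensembles:

**(P)** On any $s$ sites the phases are uniform and independent of the actions, and the actions have density at most $e^{-x/2}$, where $x$ is their sum.

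On the sphere this holds for $N\ge2(s+1)$, because the density is at most $(1-x/N)^{N-1-s}$. We need (P) only for $s$ bounded in terms of η and the model, and this fixes $N_0$.

## I. Truncated problem

The map $G$ is the time-one flow of $H_0=\sum e_n(I_n)$, with $e_n(I)=\epsilon_nI+gI^2/2$. We define a truncated circuit $\hat F$ by two changes:

- Multiply each $W_S$ by $\zeta(|\psi_S|^2/\ell)$.
- Modify $e_n$ smoothly for $I>2\ell$, so that $0\le e_n''\le g$ and $e_n''=0$ for $I\ge3\ell$.

We claim that

$$\langle\mathcal L(DF^t)\rangle\le\langle\mathcal L(D\hat F^t)\rangle+CN\qquad(t\le\theta^{-2}).\tag{S1}$$

Count the on-site maps as gates. Call $n$ spoiled if some gate in the backward light cone of $(n,t)$ receives an input with $|\psi_S|^2\ge\ell$ along the $F$ trajectory. By invariance and (P), this has probability at most $Ct^{d+1}e^{-c\ell}$, which is smaller than every power of θ. Gates conserve $|\psi_S|^2$, so the rows of $DF^t$ and $D\hat F^t$ at unspoiled sites agree.

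For a $2N\times2N$ matrix, $0\le\frac12\ln\det(1+MM^T)-\mathcal L(M)\le N\ln2$. The Hadamard–Fischer determinant inequality therefore gives

$$\mathcal L(DF^t)\le\mathcal L(D\hat F^t)+N\ln 2+\tfrac12\sum_{\text{spoiled rows}}\ln(1+|\text{row}|^2).$$

By Gronwall's inequality, each logarithm is at most a sum of terms $C(1+|\psi_S|)^C$ over the gates in the light cone. Its root mean square is thus at most $Ct^{d+1}$. The Cauchy–Schwarz inequality gives (S1).

From now on $H_0$ and its flow $G^t$ are the truncated ones. Run the layers consecutively during $0<t<1$, with a smooth reparametrization of time. They are then generated by a Hamiltonian $\theta W(\psi,t)$ that vanishes near integer times. Hence $\hat F$ is the period map of

$$H=H_0+\theta V,\qquad V(\psi,t)=W(G^{-t}\psi,t)\quad(0\le t\le1),$$

extended periodically. Each term of $V$ vanishes when one of its sites has $I_n>2\ell$. Its derivatives are bounded by powers of $\ell$.

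Let ξ be a deviation vector and $y_n$ the corresponding variation of the frequency $e_n'(I_n)$. Then $|y|\lesssim|\xi|$, and

$$\dot\xi_n=ie_n'\xi_n+i\psi_ny_n+\theta(DX_V\,\xi)_n,\qquad \dot y_n=\theta g\,d\{I_n,V\}\,\xi,$$

where $X_V$ is the Hamiltonian vector field of $V$. The first term is a rotation, and $y_n=0$ for $I_n>3\ell$. So $|\xi|+\theta^{-1/2}|y|$ grows at a rate $\lesssim\theta^{1/2}$. Since $\theta^{1/2}L\le\theta^\alpha$, the flow of $H$ obeys

$$\|D\hat F^t\|\lesssim\theta^{-1/2}\qquad\text{for all real }0\le t\le L.\tag{S2}$$

## II. Normal form

A *local sum of size $a$* is a function $f=\sum_Sc_S(\psi_S,I_S/\delta,t)$, summed over connected sets of bounded size. Each $c_S(z,u,t)$ is required to be:

- 1-periodic in $t$ and invariant under a common rotation of $z$;
- zero when some $|z_n|^2>2\ell$;
- $\lesssim a$, together with each of its derivatives in $(z,u)$.

The $(k,m)$ Fourier component of $c_S$ depends on the phases and time through $e^{i(k\cdot\varphi-2\pi mt)}$, with $\sum k_n=0$. Its detuning is

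$$\Delta_{k,m}=\sum_nk_n(\epsilon_n+gI_n)-2\pi m .$$

**Lemma 1.** There is a 1-periodic family of norm-conserving canonical maps $\Phi_t$, with $\|D\Phi_t^{\pm1}\|\lesssim\delta^{-1}$, which transforms $H$ into $H_0+Z+R$. Here $Z=\sum Z_{S,k,m}$ is a local sum of size θ with $|k|_1,|m|\le C\kappa$, and $Z_{S,k,m}=0$ wherever $|\Delta_{k,m}|\ge\delta$. The remainder does not depend on $\psi_n$ where $I_n>2\ell$, and

$$\max_n|\partial R/\partial\psi_n|\le\theta^{35},\qquad\|\nabla^2R\|\le\theta^{35}.$$

*Proof.* In the variables $(z,u)$ the Poisson bracket of two terms is

$$\sum_n\Big[i(c_{z_n}c'_{\bar z_n}-c_{\bar z_n}c'_{z_n})+\delta^{-1}(c_{\varphi_n}c'_{u_n}-c_{u_n}c'_{\varphi_n})\Big],$$

with $\partial_\varphi=i(z\partial_z-\bar z\partial_{\bar z})$. So the bracket of local sums of sizes $a$ and $a'$ has size $aa'/\delta$.

The operator $\mathcal D=\partial_t+\{\cdot,H_0\}$ multiplies a Fourier component by $i\Delta_{k,m}$. If $f$ has size $a$ and Fourier degree at most $C\kappa$, put

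$$[f]=\sum\zeta\Big(\frac{2|\Delta_{k,m}|}\delta\Big)f_{k,m},\qquad \chi_f=\sum\frac{1-\zeta(2|\Delta_{k,m}|/\delta)}{i\Delta_{k,m}}f_{k,m}.$$

The ratio $\Delta_{k,m}/\delta$ is affine in $u$ with slope $gk$. These sums therefore have sizes $a$ and $a/\delta$, and $\mathcal D\chi_f=f-[f]$.

Split $V=V'+V''$, where $V'$ contains the components with $|k|_1,|m|\le\kappa$. By integration by parts, the size of $V''$ is smaller than every power of θ.

Let $\Phi^s$ be the flow of a generator $\chi(\cdot,t)$ at frozen $t$, and put $\Phi_t=\Phi^1$. The transformed Hamiltonian is

$$H_0+\theta V\circ\Phi^1-\int_0^1(\mathcal D\chi)\circ\Phi^s\,ds .\tag{S3}$$

Take $\chi=\chi_1+\dots+\chi_p$ with $p=\lceil37/(2\alpha)\rceil$. Expand the $V'$ and $\mathcal D\chi$ terms by Taylor's formula in $s$, with remainder of order $p$. Assign order 1 to $\theta V'$ and order $j$ to $\chi_j$.

For $j\le p$ the terms of order $j$ are $f_j-\mathcal D\chi_j$. Here $f_1=\theta V'$. For $j>1$, $f_j$ consists of iterated brackets of $\theta V'$ or $\mathcal D\chi_i$ with generators $\chi_{i'}$, where $i,i'<j$. Choose $\chi_j=\chi_{f_j}$. By induction $f_j$ has size $\theta^{1+2\alpha(j-1)}$, because a bracket with $\chi_i$ multiplies sizes by $(\theta/\delta^2)^i=\theta^{2\alpha i}$.

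Put $Z=\sum_{j\le p}[f_j]$. The rest of (S3), including the $V''$ term, defines $R$. It is a bounded combination of expressions $f\circ\Phi^s$ and their integrals over $0\le s\le1$, where $f$ has size $a=\theta^{38}$.

To estimate these, lift $\Phi^s$ to independent variables $(z,u)$:

$$\dot z_n=i(\chi_{\bar z_n}+\delta^{-1}z_n\chi_{u_n}),\qquad\dot u_n=-\delta^{-1}\chi_{\varphi_n}.$$

This system preserves the relation $u=|z|^2/\delta$. It has finite range, and its derivatives are $\lesssim\theta^{2\alpha}$. Gronwall's inequality bounds the first two derivatives of its flow in the maximum norm, uniformly in $N$. Sites with $I_n>2\ell$ neither move nor influence other sites. Substituting $u=I/\delta$ gives, for $|s|\le1$,

$$\|D\Phi^s\|_\infty\lesssim\delta^{-1},\qquad\|D^2\Phi^s\|_\infty\lesssim\delta^{-2}.$$

The vector field of $f\circ\Phi^s$ is $(D\Phi^{-s}X_f)\circ\Phi^s$. In the maximum norm it is $\lesssim a\delta^{-2}$, and its derivative is $\lesssim a\delta^{-4}\le\theta^{36}$.

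These bounds pass to the Euclidean norm through $\|A\|^2\le\|A\|_\infty\|A^T\|_\infty$. Indeed, a Hessian is symmetric, and a symplectic matrix satisfies $A^T=\Omega A^{-1}\Omega^{-1}$. Finally, phase invariance of χ gives conservation of the norm. ∎

The map $\tilde F=\Phi_0^{-1}\hat F\Phi_0$ is symplectic, and both it and $\Phi_0$ preserve the ensemble. Thus (P) also holds in the new coordinates, which we use in Sections III and IV.

## III. Short range network of resonances

Let $r$ bound the diameters of the sets in $Z$. A *resonance* $a=(k,m)$ is a primitive integer vector, taken up to sign, with $k\ne0$, $\sum k_n=0$ and $|k|_1,|m|\le C\kappa$. Its support $S_a=\operatorname{supp}k$ must have diameter at most $r$. Each site lies in $\lesssim1$ supports, and each support has at least two sites. Fix a site $n_a\in S_a$ for each $a$.

Every component of $Z$ with $k\neq0$ is a multiple of a resonance $a$ and vanishes where $|\Delta_a|\ge\delta$. Components with $k=0$ have $m=0$ and depend only on actions.

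For distinct resonances,

$$\mathrm{Prob}\big(|\Delta_a|\le3\delta,\ |\Delta_{a'}|\le3\delta\big)\lesssim\delta^2 .\tag{S4}$$

If $k,k'$ are linearly independent, they have a nonzero integer $2\times2$ minor, and (P) gives the bound. Otherwise $jk=j'k'$ with nonzero integers $|j|,|j'|\le C\kappa$. Then $j\Delta_a-j'\Delta_{a'}$ is a nonzero multiple of $2\pi$, so the event is empty.

Call $a$ *active* if $|\Delta_a|\le2\delta$. Let $B_n$ be the ball of radius $2r$ around $n$. Call $n$ *calm* if all actions in $B_n$ are at most $\ell$ and at most one active resonance has support meeting $B_n$. By (S4) and (P), a site fails to be calm with probability $\lesssim\delta^2$.

To each calm site we assign a function $J_n$. If $n$ lies in no active support, $J_n=I_n$. If $n\in S_a$ with $a$ active and $n\ne n_a$, then $J_n=k_{n_a}I_n-k_nI_{n_a}$. If $n=n_a$ with $a$ active, then $J_n$ is the local energy

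$$E_a=\sum_{n'\in S_a}e_{n'}(I_{n'})-\frac{2\pi m}{k_{n_a}}I_{n_a}+\sum_{S\cap S_a\ne\emptyset}\ \sum_{j\in\mathbb Z}Z_{S,jk,jm}.\tag{S5}$$

Let $\Gamma(\psi)$ be the $N\times2N$ matrix whose row $n$ is $dJ_n$ at $t=0$ if $n$ is calm, and zero otherwise.

**Lemma 2.** Put $\Gamma=\Gamma(\psi)$, $\Gamma'=\Gamma(\tilde F^L\psi)$ and $M=D\tilde F^L(\psi)$. There are integers $b(\psi),b'(\psi)$ with $\langle b\rangle,\langle b'\rangle\lesssim N\delta^2$ such that:

- (a) $\Gamma\Omega\Gamma^T=\Gamma'\Omega\Gamma'^T=0$, and $\|\Gamma\|,\|\Gamma'\|,\|M\|\le\theta^{-2}$.
- (b) Setting the same $b$ rows of $\Gamma,\Gamma'$ to zero gives matrices $\Gamma_0,\Gamma_0'$ with $\|\Gamma'_0M-\Gamma_0\|\le\theta^{32}$.
- (c) At least $N-b'$ singular values of Γ are $\ge\theta^2$.

*Proof of (a).* The energy $E_a$ involves only sites in $B_{n_a}$, and involves phases only through $k\cdot\varphi-2\pi mt$. It therefore commutes with every $v\cdot I$ with $v\cdot k=0$, which covers all assigned linear integrals. If two energies are assigned, the support of each resonance misses the ball of the other. Neither energy then depends on a site whose phase enters the other, so they commute too.

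The first two derivatives of each $J_n$ are $\lesssim1$, and Γ has finite range. Hence $\|\Gamma\|\lesssim1$. By (S2) and Lemma 1, the Jacobian $M(t)$ in the new coordinates satisfies $\|M(t)\|\lesssim\theta^{-1/2}\delta^{-2}$ for $0\le t\le L$. This is at most $\theta^{-2}$.

*Proof of (b).* Everywhere $|\dot I_n|\lesssim\theta$. During $0\le t\le L$ each detuning changes by $\lesssim\theta L\le\theta^{2\alpha}\delta$, hence by less than $\delta/4$. The terms of every initially inactive resonance therefore vanish in a neighborhood of the whole trajectory segment.

In that neighborhood each initially assigned $J_n$ satisfies

$$\partial_tJ_n+\{J_n,H_0+Z\}=0.$$

For the linear integrals this is immediate. For the energy, write $H_0+Z=E_a+2\pi mI_{n_a}/k_{n_a}+Y$. The bracket of $E_a$ with the middle term cancels $\partial_tE_a$. The nonvanishing terms of $Y$ involve no site of $S_a$ and no phase in $B_{n_a}$, so they commute with $E_a$.

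Suppose that $n$ is calm at both ends and receives the same function at both. Then row $n$ of $\Gamma'M-\Gamma$ equals

$$\int_0^L d\{J_n,R\}\,M(t)\,dt .$$

By Lemma 1 and locality, the matrix with rows $d\{J_n,R\}$ has norm $\lesssim\theta^{35}$. These rows of $\Gamma'M-\Gamma$ together have norm $\lesssim L\theta^{33}$, hence at most $\theta^{32}$.

Let $b$ count all other rows. By invariance, failure to be calm at either end has probability $\lesssim\delta^2$. If $n$ is calm at both ends but its function changes, some resonance $a$ with $n\in S_a$ is active at exactly one end. Then $\delta<|\Delta_a|<3\delta$ throughout, so its own terms vanish. There are two cases:

- Another resonance meeting $S_a$ is initially active. By (S4) this has probability $\lesssim\delta^2$.
- There is no such resonance. Then only $R$ changes $\Delta_a$, so initially $|\Delta_a|$ lies within $\theta^{30}$ of $2\delta$. By (P) this has probability $\lesssim\theta^{30}$.

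Thus $\langle b\rangle\lesssim N\delta^2$.

*Proof of (c).* Call a calm site *regular* in either of two situations:

- It lies in no active support and has $I_n\ge\delta^2$.
- It lies in an active support $S_a$ whose sites are all calm and have actions $\ge\delta$, and $|k\cdot\partial_IE_a|\ge\delta^2$.

Let $b'$ count the sites that are not regular. We bound the probabilities of the new ways to fail.

The event $I_n<\delta^2$ has probability $\lesssim\delta^2$. So does the event that $a$ is active and $I_n<\delta$ for a given $n\in S_a$. These last two linear conditions are independent because $|S_a|\ge2$.

When the actions on $S_a$ lie in $[\delta,\ell]$, the chain rule gives

$$(k\cdot\partial_I)^2E_a-g|k|^2\lesssim\theta\big(\delta^{-2}+\delta^{-3/2}\big)\lesssim\theta^{2\alpha}.$$

So $k\cdot\partial_IE_a$ increases with slope at least $g/2$ along every segment $I+sk$ in that cube. Integrating first along these segments, (P) gives probability $\lesssim\delta^2$ for $|k\cdot\partial_IE_a|<\delta^2$. Hence $\langle b'\rangle\lesssim N\delta^2$.

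Now restrict $(\partial J_n/\partial I_{n'})$ to regular sites, listing the nonresonant ones first. The matrix has the form

$$\begin{pmatrix}1&0\\B&A\end{pmatrix},\qquad\|A\|,\|B\|\lesssim1 .$$

Here $A$ is block diagonal, with one block of bounded dimension per resonance. The block of $a$ has determinant $\pm k_{n_a}^{|S_a|-2}\,k\cdot\partial_IE_a$, of modulus at least $\delta^2$. The inverse of the whole matrix is therefore $\lesssim\delta^{-2}$.

Passing from $I_n$ to $|\psi_n|$ multiplies column $n$ by $2\sqrt{I_n}\ge2\delta$. The restriction of Γ to regular rows and radial directions at regular sites thus has an inverse $\lesssim\delta^{-3}$. This is at most $\theta^{-2}$, and interlacing of singular values proves (c). ∎

## IV. Deviation vectors

With $w=\theta^{-5}$ and $X=\Omega\Gamma^T$, define the metric

$$Q(\Gamma)=w^2\,\Gamma^T\Gamma+(1+w^2XX^T)^{-1}.\tag{S6}$$

It gives large weight to variations of the integrals and small weight to displacements along their flows. If $\|\Gamma\|\le2\theta^{-2}$, its eigenvalues lie in $[\theta^{14}/5,\,5\theta^{-14}]$.

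**Lemma 3.** If $M$ is symplectic and (a)–(c) hold, then

$$\mathcal L\big(Q(\Gamma')^{1/2}MQ(\Gamma)^{-1/2}\big)\le C(b+b')\ln(1/\theta)+CN\theta^2 .$$

*Proof.* Pass through the metrics

$$Q(\Gamma)\to Q(\Gamma_0)\xrightarrow{\,M\,}Q(\Gamma_0M^{-1})\to Q(\Gamma_0')\to Q(\Gamma'),$$

where unlabeled arrows are the identity map. By subadditivity it suffices to bound $\mathcal L$ for each arrow.

In the first and last arrows the two metrics differ by a matrix of rank at most $2b$. At most $2b$ singular values differ from 1, so each arrow contributes at most $2b\ln(5\theta^{-14})$.

In the third arrow $\|\Gamma_0M^{-1}-\Gamma_0'\|\le\theta^{30}$, since $\|M^{-1}\|=\|M\|$. The metrics differ by at most $6\theta^{18}$ in norm, and so by at most $30\theta^4$ relatively. The contribution is at most $30N\theta^4$.

For the second arrow, put $X_0=\Omega\Gamma_0^T$. Symplecticity gives $\Omega(\Gamma_0M^{-1})^T=MX_0$. Therefore

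$$M^TQ(\Gamma_0M^{-1})M=w^2\Gamma_0^T\Gamma_0+\big((M^TM)^{-1}+w^2X_0X_0^T\big)^{-1}\le Q_+,$$

where $Q_+=w^2\Gamma_0^T\Gamma_0+(\theta^4+w^2X_0X_0^T)^{-1}$.

Let $v_j$ be the right singular vectors of $\Gamma_0$ with singular values $\sigma_j>0$. Because $\Gamma_0\Omega\Gamma_0^T=0$, the vectors $v_j$ and $\Omega v_j$ are jointly orthonormal. Together with their orthogonal complement they diagonalize both $Q_+$ and $Q(\Gamma_0)$. The eigenvalue ratios on $v_j$, on $\Omega v_j$ and on the complement are

$$\frac{w^2\sigma_j^2+\theta^{-4}}{w^2\sigma_j^2+1},\qquad\frac{w^2\sigma_j^2+1}{w^2\sigma_j^2+\theta^4},\qquad\theta^{-4}.$$

All are at most $\theta^{-4}$. The first two are at most $1+\theta^2$ when $\sigma_j\ge\theta^2$. By (c) and interlacing, this holds for at least $N-b-b'$ indices. The second arrow thus contributes at most $4(b+b')\ln(1/\theta)+N\theta^2$. ∎

### Proof of Theorem 1

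Let $T=\lceil\delta^{-3}\rceil$ and $t\le T$. Divide $t$ into at most $C\delta^{-2}$ blocks of length $L$ and one shorter block. At each block boundary use the metric $Q(\Gamma(\psi))$ of the current state.

By Lemmas 2 and 3 and invariance, each full block contributes $\lesssim N\delta^2$ to $\langle\mathcal L\rangle$. The remaining factors are the initial and final $Q^{\pm1/2}$, the coordinate changes $D\Phi_0^{\pm1}$ and the shorter block. Each has norm at most $\theta^{-C}$, so together they contribute at most $CN\ln(1/\theta)$.

Thus $\langle\mathcal L(D\hat F^t)\rangle\lesssim N$ for $t\le T$. By (S1), the same holds for $F$. Subadditivity and invariance extend this to every $t$:

$$\langle\mathcal L(DF^t)\rangle\le CN\theta^{-\alpha/2}\big(1+\theta^{3/2-3\alpha}t\big).$$

Since $\eta=4\alpha$, this proves the first part of (3). The limit in (2) exists almost surely by Oseledets' theorem, and Fatou's lemma gives the bound on $h$. ∎

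## V. Resonant triples

We now prove Theorem 2. The auxiliary potential below adapts the cap constructions of Donnay and of Burns and Gerber, and is related to the potentials of Donnay and Liverani [11]. We claim no novelty for that construction.

### A. Scaling

Set $\epsilon_n=0$ and split the chain into independent triples. On each triple let $F$ be the time-one map of

$$H_0+\theta U_S,\qquad U_S=U(q)\,\zeta_0(I_1)\zeta_0(I_2)\zeta_0(I_3).$$

The smooth bump $\zeta_0$ equals 1 on $[1/2,2]$ and is supported in $[1/4,3]$. The variable $q$ is the projection of the three phases orthogonal to $(1,1,1)$, and ranges over a flat hexagonal torus. This circuit belongs to our class, with $W_S=U_S\circ G^t$.

Write the corresponding projection of the actions as $(\theta/g)^{1/2}P$. Where the bumps equal 1, the motion in the time $(g\theta)^{1/2}t$ is generated by $|P|^2/2+U(q)$, and the mean action is conserved.

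Suppose this θ-independent system has a bounded invariant set of positive volume with an exponent at least $\lambda_0>0$. Take the mean action in $[0.8,1.2]$. For small θ the corresponding orbits stay where the bumps equal 1. They have probability at least $c\theta$, since $P$ has two components, and an exponent at least $\lambda_0(g\theta)^{1/2}$. Summing over triples proves Theorem 2. It remains to construct $U$.

### B. The potential

In this subsection $r,\vartheta$ are polar coordinates around a point of the torus, and $s=\ln r$. The Green function $\mathcal G$ with singularity $-\ln r$ has constant positive Laplacian away from that point. Sixfold symmetry gives

$$\mathcal G=-\ln r+a_0r^2+\text{const}+O(r^6),\qquad a_0>0.$$

Cut off the last term in a small disc. This keeps the Laplacian positive and makes $\mathcal G$ radial near the origin.

For $v=c_0\mathcal G$ with $c_0>1$, the metric $e^{2v}|dq|^2$ has negative curvature. Near the origin it equals $\varrho(s)^2(ds^2+d\vartheta^2)$, with

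$$\ln\varrho=(1-c_0)s+c_0a_0e^{2s}+\text{const}.$$

For $c_0$ close to 1, $\varrho$ has a nondegenerate minimum $s_0$ in the radial region. Put $s_1=s_0-2$. Modify $\varrho$ smoothly on $s<s_0-1$ so that $\varrho>\varrho(s_0)$ on $[s_1,s_0)$ and $\varrho=\varrho(s_1)/\cosh(s-s_1)$ for $s\le s_1$. The last piece is a round hemisphere, so $v$ is now smooth on the torus. Set $U=-e^{2v}/2$.

At energy $E$ near zero, the orbits are time-changed geodesics of $(e^{2v}+2E)|dq|^2$. The profile $\varrho_E$ of this metric has a nondegenerate minimum $s_E$ near $s_0$. The circle $s=s_E$ is a closed geodesic bounding a cap, and the curvature outside the cap is negative.

A geodesic entering the cap at an angle γ to the normal has Clairaut constant $j=\varrho_E(s_E)\sin\gamma$. It leaves with the same $j$, after turning around the center by

$$\Theta(j)=\Theta_{\rm hem}(j)+2\int_{s_1}^{s_E}\frac{j\,ds}{\sqrt{\varrho_E^2-j^2}} .$$

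At $E=0$ the hemisphere contributes π modulo $2\pi$. Its boundary is crossed uniformly transversally, so $\Theta_{\rm hem}'=O(E)$. The derivative of the second term is at least $2\int_{s_1}^{s_E}ds/\varrho_E$. Hence $\Theta'>0$ for all small $E$.

Let $y$ be a normal Jacobi field. Up to an overall sign, passage through the cap maps

$$(y,y')\mapsto\big(y+\varrho_E(s_E)^2\cos^2\!\gamma\;\Theta'(j)\,y',\ y'\big).$$

This preserves the cone $yy'\ge0$. Outside the cap, $(yy')'=y'^2-Ky^2>0$ because the curvature $K$ is negative, so the cone is mapped strictly into itself. Inside the cap we define the cone by transport from the last entry point.

Wojtkowski's criterion [12] states that a bounded area-preserving $2\times2$ cocycle over a probability-preserving map has a positive exponent almost everywhere if it has a measurable, invariant and eventually strictly invariant cone field. It applies to the time-one geodesic map on the orbits that visit the exterior of the cap. These have positive measure at every small $E$, and the smooth time change preserves positivity of the exponent. Integrating over $E$ gives the required set for some $\lambda_0>0$. ∎
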